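\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb A}
\newcommand{\BG}{\mathbb G}
\newcommand{\BP}{\mathbb P}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CD}{\mathcal D}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CW}{\mathcal W}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

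\begin{document}

\title{On equivariant derived categories of varieties with a torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a torus $T$ of rank $r$ act on a smooth Fano variety $X$ so that every anticanonically semistable point is stable, and let $Z$ be the GIT quotient stack. We prove that $X$ and $Z\times(\BP^1)^r$ have equivalent derived categories of $T$-equivariant coherent sheaves. Conversely, this category determines $r$ and the derived category of $Z$. This classifies such equivariant derived categories; the toric case is due to Borisov and Orlov.

For any smooth projective $X$ and any GIT quotient without strictly semistable points we obtain a fully faithful functor. For $T=\BG_m$ we determine exactly which smooth projective varieties have an equivariant derived category of this product form.
\end{abstract}

\subjclass[2020]{Primary 14L30; Secondary 14F08, 14L24, 14J45}

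\keywords{Torus action, attractor, repeller, derived category, Fano variety, symplectic cut}

\maketitle

\tableofcontents

\section*{Introduction}

\subsection{The goal of this article}

An action of $\BG_m$ gives rise to an attractor, a repeller, and an interpolating family, all studied by V.~Drinfeld in \cite{Dr}. In \cite{DG} they are used to prove Braden's theorem, which says that the attractor and the repeller give the same hyperbolic restriction of an equivariant D-module. For equivariant \emph{coherent} sheaves there is no such symmetry. At a fixed point of a smooth variety its failure is measured by the sum $\kappa$ of the tangent weights, see \cite{HL,BFK}.

We use attractors and the invariant $\kappa$ to study the following question. How much of a variety with a torus action is remembered by the derived category of equivariant coherent sheaves?

Without a group action, a smooth Fano variety is determined by its derived category \cite{BO}. The equivariant answer is quite different: \emph{the category sees the anticanonical quotient and forgets the unstable locus.}

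\subsection{The main results}

Let $X$ be a smooth connected projective variety with an action of a torus $T$ of rank $r$. Put
\[
\fX:=[X/T],\qquad \fP:=[\BP^1/\BG_m],
\]
and write $D(\,\cdot\,)$ for the bounded derived category of coherent sheaves. The category $D(\fP)$ is elementary: by Beilinson's theorem it is the derived category of finite-dimensional representations of the infinite zigzag $\cdots\to\bullet\leftarrow\bullet\to\bullet\leftarrow\cdots$.

\subsubsection{Product formula and classification}
Suppose that $X$ is Fano, or more generally that $\omega_X^{-1}$ has non-negative degree on the closure of each one-dimensional orbit. Suppose that every point semistable with respect to $\omega_X^{-1}$ is stable, and put $Z:=[X^{\sst}/T]$. Theorem~\ref{t:product} says that
\begin{equation}\label{e:intro}
D(\fX)\simeq D(Z\times\fP^r).
\end{equation}
If $(X',T')$ is a second such pair, then by Theorem~\ref{t:classification}
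\[
D(\fX)\simeq D(\fX')\quad\Longleftrightarrow\quad r=r'\ \text{ and }\ D(Z)\simeq D(Z').
\]
For instance, the Grassmannian $\operatorname{Gr}(2,5)$ with its four-dimensional torus has the same equivariant derived category as the product of the quintic del Pezzo surface with $(\BP^1)^4$.

\subsubsection{Strictly semistable points}
Let $X$ be Fano, with no assumption on semistable points. Theorem~\ref{t:semistable} says that $D(\fX)$ depends only on the $T$-variety $X^{\sst}$, and that it determines $D([X^{\sst}/T])$.

\subsubsection{Arbitrary varieties}
Let $X$ be arbitrary, and let $Z$ be any GIT quotient of $X$ without strictly semistable points. D.~Halpern-Leistner \cite{HL} embedded $D(Z)$ into $D(\fX)$. By Corollary~\ref{c:embedding}, the larger category $D(Z\times\fP^r)$ embeds as well.

For $T=\BG_m$ we know exactly when a formula like \eqref{e:intro} holds. By Theorem~\ref{t:rank one}, it holds if and only if $\kappa$ vanishes at no fixed point and no orbit runs from a point with $\kappa<0$ to a point with $\kappa>0$.

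\subsection{The idea of the proof}
We cut the moment polytope of $X$ down to a smaller polytope $\Delta$ and consider the quotient stack of the cut variety. For large $\Delta$ this stack is $\fX$, and for a small box it is $Z\times\fP^r$.

As $\Delta$ grows, the stack changes at finitely many walls. At each of them we remove the attractor of a certain cocharacter $\lambda$ and insert its repeller. Such an exchange preserves the derived category if the tangent weights of $\lambda$ add up to zero, and usually they do not. However, many other cocharacters have the \emph{same} attractor and repeller as $\lambda$. If $X$ is Fano and $\Delta$ contains the anticanonical level, then one of them does have weight sum zero.

The converse statements come from the Serre functor. Its iterates single out the complexes supported on the unstable locus.

\subsection{Relation to earlier work}
The closest result is that of L.~Borisov and D.~Orlov \cite{BorO}: the equivariant derived category of a smooth toric variety depends only on the PL homeomorphism type of its simplicial complex. This gives \eqref{e:intro} for toric $X$, where $Z$ is a point. They present the same quotient stack by a different toric orbifold, to which Y.~Kawamata's theorem on crepant maps \cite{Ka} applies. Our change of cocharacter is a form of their device that works for arbitrary torus actions. A related invariance of parabolic sheaves under log blow-ups is proved in \cite{SST}.

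At each wall we use the window theorem of Halpern-Leistner \cite{HL} and Ballard--Favero--Katzarkov \cite{BFK}, which builds on \cite{Te,Se}. Cuts are due to E.~Lerman \cite{Le}, and to D.~Edidin and W.~Graham \cite{EG} in the algebraic setting. Our moment functions are a combinatorial variant of Y.~Karshon's abstract moment maps \cite{Kar}. The idea of recovering geometry from the Serre functor is taken from \cite{BO}.

\subsection{What is not proved}
The equivalence \eqref{e:intro} depends on choices, and in general it does not commute with twisting by characters of $T$. So it does not describe $D(X)$ itself. In particular, we do not obtain a Bia{\l}ynicki-Birula decomposition of the non-equivariant derived category. In the presence of strictly semistable points we have a necessary condition and a sufficient condition for equivalence, but not a classification.

\subsection{Organization of the paper}
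Sect.~\ref{s:moment} contains the facts about polytopes and attractors that we need. In Sect.~\ref{s:cuts} we define the cuts, state the main results, and deduce the existence statements from Theorem~\ref{t:cut}. That theorem is proved in Sect.~\ref{s:proof}. The converse statements are proved in Sect.~\ref{s:Serre}.

\subsection{Some conventions and recollections}

\subsubsection{Varieties and tori}
The ground field $k$ is algebraically closed of characteristic $0$, and ``point'' means ``closed point''. The letters $X$, $T$, $r$, $\fX$, $\fP$ keep the meaning given above. Let $M$ and $N$ be the lattices of characters and cocharacters of $T$, and put $M_\BR:=M\otimes\BR$. For $x\in X$ and $\xi\in N$ put
\[
x_\xi:=\lim_{t\to0}\xi(t)x .
\]
For $y\in X^T$ let $\kappa(y)\in M$ be the sum of the weights of $T$ on the tangent space $T_yX$.

\subsubsection{Categories}\label{sss:categories}
DG categories are small, $k$-linear, pretriangulated, and idempotent complete. Equivalences and tensor products are understood accordingly, and $\Hom$ denotes the complex of morphisms. An object $G$ is a \emph{generator} if $\Hom(G,E)\ne0$ for all $E\neq0$.

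Every stack below is the quotient of a smooth quasi-projective variety by a torus. So $D(\mathfrak Y)$ is also the DG category of perfect complexes. We use three standard facts.
\begin{enumerate}
\item[(a)] $D(\mathfrak Y\times\mathfrak Y')=D(\mathfrak Y)\otimes D(\mathfrak Y')$, see \cite[Theorem 1.2]{BFN}.
\item[(b)] If $\mathfrak U\subset\mathfrak Y$ is open, then $D(\mathfrak U)$ is the quotient of $D(\mathfrak Y)$ by the subcategory of complexes supported on the complement.
\item[(c)] If all stabilizers of $\mathfrak Y$ are finite, then $D(\mathfrak Y)$ has a generator, see \cite[Theorem A]{HR}.
\end{enumerate}

\section{Moment functions and attractors}\label{s:moment}

The results of this section are familiar for moment polytopes of ample line bundles, and for $T=\BG_m$ they go back to \cite{BB,BS}. We need them under a weaker positivity assumption, so we give proofs.

\subsection{Moment functions}

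\subsubsection{Edges}
By an \emph{edge} we mean a pair $(f,\alpha)$, where $\alpha\in M$ is nonzero and $f:\BP^1\to X$ is a non-constant morphism with $f(\alpha(t)u)=t\cdot f(u)$. The images of edges are the closures of one-dimensional orbits.

Let $L$ be an equivariant line bundle. For $y\in X^T$ let $-\mu_L(y)\in M$ be the weight of the fiber $L_y$. Then for every edge
\begin{equation}\label{e:degree}
\mu_L(f(\infty))-\mu_L(f(0))=\deg(f^*L)\cdot\alpha .
\end{equation}
For $L=\omega_X^{-1}$ with its natural linearization, $\mu_L=-\kappa$.

\begin{defn}
A \emph{moment function} is a locally constant map $\mu:X^T\to M_\BR$ such that $\mu(f(\infty))-\mu(f(0))\in\BR_{>0}\cdot\alpha$ for every edge $(f,\alpha)$.
\end{defn}

By \eqref{e:degree}, $\mu_L$ is a moment function if $L$ is ample. Such an $L$ exists because $X$ is smooth and projective.

\subsection{The polytope of a point}

\subsubsection{The definition}\label{sss:polytope}
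Fix a moment function $\mu$. For $x\in X$ let $P(x)\subset M_\BR$ be the convex hull of $\mu(\overline{Tx}\cap X^T)$. Only finitely many polytopes occur in this way.

\begin{lem}\label{l:polytope}
Let $x\in X$ and $\xi\in N$.

(i) $P(x)$ is defined by finitely many inequalities $\pair{\,\cdot\,}{\xi'}\ge a$ with $\xi'\in N$, $a\in\BR$.

(ii) The cocharacter $\xi$ fixes $x$ if and only if it is constant on $P(x)$.

(iii) $P(x_\xi)$ is the face of $P(x)$ on which $\xi$ attains its minimum.
\end{lem}

\begin{proof}
The normalization of $\overline{Tx}$ is a complete toric variety for a quotient of $T$. The preimage of its fan divides $N\otimes\BR$ into rational cones $\sigma_v$ indexed by its fixed points $v$. The common lineality space of these cones is spanned by the cocharacters fixing $x$. The fixed points of $\overline{Tx_\xi}$ are the images of those $v$ for which $\xi\in\sigma_v$. We write $\mu(v)$ for the value of $\mu$ at the image of $v$.

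A facet shared by $\sigma_v$ and $\sigma_{v'}$ gives an edge from $v$ to $v'$ whose character $\alpha$ is $\ge0$ on $\sigma_v$ and $\le0$ on $\sigma_{v'}$. Since $\mu(v')-\mu(v)\in\BR_{>0}\cdot\alpha$, the linear functions $\mu(v)|_{\sigma_v}$ glue to a function that is strictly concave across each such facet. Hence it is strictly concave with respect to the whole fan, see \cite[\S6.1]{CLS}. This means that the $\mu(v)$ are the vertices of $P(x)$ and the $\sigma_v$ are their inner normal cones. All three assertions follow.
\end{proof}

For $x$ in the fixed locus $X^\xi$, let $\mu_\xi(x)\in\BR$ be the value of $\xi$ on $P(x)$.

\begin{lem}\label{l:restriction}
$\mu_\xi$ is a moment function for the action of $\BG_m$ on $X$ via $\xi$.
\end{lem}

\begin{proof}
Let $F$ be a connected component of $X^\xi$, and let $y,y'\in F\cap X^T$ be distinct. Take a connected curve in $F$ through $y$ and $y'$. The closure of its $T$-orbit in the Hilbert scheme contains a fixed point, which is a connected $T$-stable curve in $F$ through $y$ and $y'$. Each irreducible component of this curve either lies in $X^T$ or is the image of an edge with $\pair{\alpha}{\xi}=0$. So $\pair{\mu(y)}{\xi}=\pair{\mu(y')}{\xi}$, and $\mu_\xi$ is constant on $F$.

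If $x\notin X^\xi$, then Lemma~\ref{l:polytope} gives $\mu_\xi(x_\xi)=\min_{P(x)}\xi<\max_{P(x)}\xi=\mu_\xi(x_{-\xi})$.
\end{proof}

\subsection{The closure of an attractor}

Fix $\xi\in N$. For a component $F$ of $X^\xi$ put $X_F^\pm:=\{x\in X\mid x_{\pm\xi}\in F\}$. These sets are irreducible, since they are affine space bundles over $F$ by \cite{BB}.

\begin{prop}\label{p:closure}
If $x$ lies in the closure of $X_F^+$, then either $x\in X_F^+$ or $\mu_\xi(x_\xi)>\mu_\xi(F)$.
\end{prop}

\begin{proof}
Let $Y$ be the closure of $X_F^+$. Among the components of $X^\xi$ meeting $Y$, let $F'$ be one with the least value of $\mu_\xi$. It suffices to show that $F'=F$.

Let $\BG_m$ act via $\xi$. Choose $y\in Y\cap F'$ and a $\BG_m$-stable affine open $V\subset Y$ containing $y$ whose fixed locus $V^0$ lies in $F'$. The attractor $V^+$ and the repeller $V^-$ are closed in $V$. Every point of $V^-$ is fixed: otherwise its limit for $t\to0$ would be a point of $Y$ with a smaller value of $\mu_\xi$.

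By \cite[Subsections 2.1 and 2.3]{Dr}, there is a closed subscheme $\widetilde V\subset\BA^1\times V\times V$ which over $\BG_m$ is the graph of the action and whose fiber over $0$ is $V^+\times_{V^0}V^-$. The closure of the graph is irreducible of dimension $\dim V+1$ and contains $(0,y,y)$. Therefore
\[
\dim V^+=\dim\,(V^+\times_{V^0}V^-)\ge\dim V .
\]
Since $V$ is irreducible, every point of $V$ has its limit in $V^0\subset F'$. But $V$ meets $X_F^+$, so $F'=F$.
\end{proof}

\begin{cor}\label{c:open}
For any subset $R\subset M_\BR$, the set $\{x\in X\mid P(x)\cap R\ne\emptyset\}$ is open.
\end{cor}

\begin{proof}
The inequality $\xi\ge a$ holds on $P(x)$ if and only if $\mu_\xi(x_\xi)\ge a$. By Proposition~\ref{p:closure}, this is a closed condition on $x$. By Lemma~\ref{l:polytope}(i), so is the condition $P(x)\subset P(x')$ for a given $x'$. The complement of our set is the union of these closed sets over the finitely many polytopes $P(x')$ that miss $R$.
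\end{proof}

\section{The stacks $\fX_c$}\label{s:cuts}

In Subsect.~\ref{ss:def} we attach a stack $\fX_c$ to a polyhedron $\Delta_c\subset M_\BR$. Subsect.~\ref{ss:main} contains the main results, and Subsect.~\ref{ss:examples} gives examples.

\subsection{Definition and first properties}\label{ss:def}

\subsubsection{The definition}\label{sss:def}
Fix a moment function $\mu$ and cocharacters $\ell_1,\dots,\ell_m\in N$. For $c\in\BR^m$ put
\[
\Delta_c:=\{\chi\in M_\BR\mid \pair{\chi}{\ell_j}+c_j\ge0\text{ for all }j\}.
\]
For $J\subset\{1,\dots,m\}$ let $\Delta_c^J\subset\Delta_c$ be the (possibly empty) face where equality holds for all $j\in J$. For $u\in\BA^m$ put $J(u):=\{j\mid u_j=0\}$. Define
\[
U_c:=\{(x,u)\in X\times\BA^m\mid P(x)\cap\Delta_c^{J(u)}\neq\emptyset\}.
\]
The complement of $U_c$ is the union over all $J$ of the sets $\{(x,u)\mid J\subset J(u),\ P(x)\cap\Delta_c^J=\emptyset\}$. So $U_c$ is open by Corollary~\ref{c:open}. It is stable under the factorwise action of $H:=T\times\BG_m^m$, and we put
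\[
\fX_c:=[U_c/H].
\]
We call $c$ \emph{generic} if $U_{c'}=U_c$ for all $c'$ near $c$.

\begin{rem}
For $\mu=\mu_L$ with $L$ ample and $c$ generic, $\fX_c$ is the quotient by $T$ of the symplectic cut of $X$ along $\Delta_c$. We will not use this.
\end{rem}

\subsubsection{Walls}\label{sss:walls}
For $z=(x,u)\in X\times\BA^m$ put $Q(z):=\{c\in\BR^m\mid z\in U_c\}$. Let $\ell:M_\BR\to\BR^m$ be the map with components $\ell_j$, and let $e_j$ be the standard basis of $\BR^m$. Then
\begin{equation}\label{e:Q}
Q(z)=-\ell(P(x))+\sum_{j\notin J(u)}\BR_{\ge0}\,e_j .
\end{equation}
Only finitely many polyhedra $Q(z)$ occur. By Lemma~\ref{l:polytope}(i) and elimination of variables, each is defined by inequalities with integral linear parts. So we can fix finitely many affine hyperplanes with integral normals, called \emph{walls}, such that each $Q(z)$ is an intersection of closed half-spaces bounded by walls.

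The set $U_c$ is constant on each component of the complement of the walls. In particular, a point lying on no wall is generic.

\subsubsection{Large polyhedra}\label{sss:large}
If all $c_j$ are large, then every $P(x)$ lies in $\Delta_c$ and misses $\Delta_c^J$ for $J\neq\emptyset$. So $U_c=X\times\BG_m^m$ and $\fX_c=\fX$.

\subsubsection{Small boxes}
We say that $\Delta_c$ is a \emph{box} if $m=2r$, the list $\ell_1,\dots,\ell_m$ consists of a basis of $N$ and its negative, and all $c_j$ are positive.

We say that $0$ is a \emph{regular value} of $\mu$ if it lies on the boundary of no $P(x)$, the boundary being taken in $M_\BR$. In this case put
\[
X^\mu:=\{x\in X\mid 0\in P(x)\},\qquad Z_\mu:=[X^\mu/T].
\]
The set $X^\mu$ is open, and by Lemma~\ref{l:polytope}(ii) its points have finite stabilizers. For $\mu=\mu_L$ with $L$ ample, the Hilbert--Mumford criterion shows that regularity means the absence of strictly semistable points, and that $Z_\mu$ is the GIT quotient stack.

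\begin{lem}\label{l:box}
Let $B\subset M_\BR$ be an open ball around $0$ such that each $P(x)$ either contains $B$ or misses it. If $\Delta_c\subset B$ is a box, then $c$ is generic and $\fX_c=Z_\mu\times\fP^r$.
\end{lem}

\begin{proof}
A point $(x,u)$ lies in $U_c$ if and only if $x\in X^\mu$ and $\Delta_c^{J(u)}\ne\emptyset$. The second condition says that $J(u)$ contains no pair of opposite facets. So $U_c=X^\mu\times(\BA^2-\{0\})^r$, and the same holds for nearby $c$. Finally, $[(\BA^2-\{0\})/\BG_m^2]=\fP$.
\end{proof}

\subsection{Main results}\label{ss:main}

\begin{thm}\label{t:cut}
Let $\mu$ be a moment function and let $c$ be generic.

(i) There is a fully faithful functor $D(\fX_c)\to D(\fX)$.

(ii) Suppose that for every $y\in X^T$ the ray $\mu(y)+\BR_{\ge0}\cdot\kappa(y)$ meets $\Delta_c$. Then $D(\fX_c)\simeq D(\fX)$.
\end{thm}

The proof occupies Sect.~\ref{s:proof}. Part (i) and Lemma~\ref{l:box} give the following.

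\begin{cor}\label{c:embedding}
If $0$ is a regular value of a moment function $\mu$, then there is a fully faithful functor $D(Z_\mu\times\fP^r)\to D(\fX)$. \qed
\end{cor}

\subsubsection{The anticanonical quotient}\label{sss:hypotheses}
Let $P_0(x)$ be the convex hull of $-\kappa(\overline{Tx}\cap X^T)$, and put $X^{\sst}:=\{x\mid 0\in P_0(x)\}$. Consider two conditions on the pair $(X,T)$:
\begin{enumerate}
\item[(A)] $\deg f^*\omega_X\le0$ for every edge $(f,\alpha)$;
\item[(B)] $0$ lies on the boundary of no $P_0(x)$.
\end{enumerate}
Condition (A) holds if $\omega_X^{-1}$ is nef. If $X$ is Fano, then $X^{\sst}$ is the semistable locus of $\omega_X^{-1}$, and (B) says that all semistable points are stable.

\begin{thm}\label{t:product}
Assume (A) and (B). Then $X^{\sst}$ is open, the stack $Z:=[X^{\sst}/T]$ has finite stabilizers, and
\[
D(\fX)\simeq D(Z\times\fP^r).
\]
\end{thm}

\begin{proof}
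By (B), there is an open ball $B$ around $0$ such that each $P_0(x)$ either contains $\overline B$ in its interior or misses $\overline B$. Fix a box $\Delta_c\subset B$ and an ample equivariant line bundle $L$. By (A) and \eqref{e:degree},
\[
\mu:=-\kappa+\varepsilon\mu_L
\]
is a moment function for every $\varepsilon>0$.

If $\varepsilon$ is small, its polytope $P(x)$ contains $B$ for $x\in X^{\sst}$ and misses $B$ for all other $x$. So $X^{\sst}=X^\mu$, and Lemma~\ref{l:box} gives $\fX_c=Z\times\fP^r$. For small $\varepsilon$ we also have $\mu(y)+\kappa(y)=\varepsilon\mu_L(y)\in\Delta_c$ for all $y\in X^T$. Thus Theorem~\ref{t:cut}(ii) applies.
\end{proof}

\begin{thm}\label{t:classification}
Let $(X,T)$ and $(X',T')$ satisfy (A) and (B), with ranks $r,r'$ and anticanonical quotients $Z,Z'$. Then $D([X/T])\simeq D([X'/T'])$ if and only if $r=r'$ and $D(Z)\simeq D(Z')$.
\end{thm}

The ``if'' part follows from Theorem~\ref{t:product} and Subsect.~\ref{sss:categories}(a). The ``only if'' part is proved in Subsect.~\ref{ss:proof classification}.

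\begin{cor}\label{c:free}
Let $X$ and $X'$ be Fano, and suppose that the tori act freely on the semistable loci. Then $D([X/T])\simeq D([X'/T'])$ if and only if $r=r'$ and $Z\cong Z'$.
\end{cor}

\begin{proof}
Freeness implies (B). The quotient $Z$ is a smooth projective variety, and $\omega_X^{-1}$ descends to the ample bundle $\omega_Z^{-1}$. The same holds for $Z'$. By \cite{BO}, derived equivalent smooth Fano varieties are isomorphic.
\end{proof}

\subsubsection{Strictly semistable points}
In the next theorem condition (B) is not assumed.

\begin{thm}\label{t:semistable}
Let $X$ and $X'$ be smooth Fano varieties with an action of $T$.

(i) If $X^{\sst}$ and $X'^{\,\sst}$ are isomorphic as $T$-varieties, then $D([X/T])\simeq D([X'/T])$.

(ii) If $D([X/T])\simeq D([X'/T])$, then $D([X^{\sst}/T])\simeq D([X'^{\,\sst}/T])$.
\end{thm}

\begin{proof}[Proof of (i)]
Take $\mu=-\kappa$. For $x\in X^{\sst}$ let $C(x)$ be the cone generated by $P(x)$. It is rational by Lemma~\ref{l:polytope}(i). By Lemma~\ref{l:polytope}(iii), a cocharacter $\xi$ is non-negative on $C(x)$ if and only if $\lim_{t\to0}\xi(t)x$ exists in $X^{\sst}$. So $C(x)$ is determined by the $T$-variety $X^{\sst}$.

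In a sufficiently small neighborhood of $0$, the polytope $P(x)$ coincides with $C(x)$ for $x\in X^{\sst}$ and is empty for all other $x$. Hence for a small box $\Delta_c$ the stack $\fX_c$ depends only on the $T$-variety $X^{\sst}$. Choose such a $c$ generic for both $X$ and $X'$. All the rays in Theorem~\ref{t:cut}(ii) pass through $0\in\Delta_c$, so $D(\fX)\simeq D(\fX_c)\simeq D(\fX'_c)\simeq D(\fX')$.
\end{proof}

Part (ii) is proved in Subsect.~\ref{ss:proof semistable}.

\subsubsection{Actions of $\BG_m$}
For $T=\BG_m$ we have $M=\BZ$, and no positivity assumption is needed.

\begin{thm}\label{t:rank one}
Let $\BG_m$ act on a smooth connected projective variety $X$. For $x\in X$ let $x_0$ and $x_\infty$ be the limits of $t\cdot x$ for $t\to0$ and $t\to\infty$. The following are equivalent:

(a) $\kappa$ vanishes at no fixed point, and there is no $x\in X$ with $\kappa(x_0)<0<\kappa(x_\infty)$;

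(b) $D(\fX)\simeq\CZ\otimes D(\fP)$ for some DG category $\CZ$ with a generator.

\noindent If they hold, one can take $\CZ=D([X^\circ/\BG_m])$, where $X^\circ:=\{x\mid\kappa(x_0)>0>\kappa(x_\infty)\}$.
\end{thm}

\begin{proof}[Proof that (a) implies (b)]
Take an ample equivariant $L$ and put $\mu:=\mu_L-R\cdot\sgn\kappa$, where $R>\max|\mu_L|$. By (a), $\sgn\kappa(x_0)\ge\sgn\kappa(x_\infty)$ for all $x$, so $\mu$ is a moment function. At each fixed point $\mu$ and $\kappa$ are nonzero and have opposite signs. Hence $0$ is a regular value, $X^\mu=X^\circ$, and all the rays in Theorem~\ref{t:cut}(ii) pass through $0$. Now use that theorem and Lemma~\ref{l:box}, together with Subsect.~\ref{sss:categories}(a,c).
\end{proof}

The opposite implication is proved in Subsect.~\ref{ss:proof rank one}.

\subsection{Examples}\label{ss:examples}

\begin{example}
Let $\BG_m$ act on $\BP^{a+b-1}$ by scaling the last $b$ homogeneous coordinates, where $a,b\ge1$. Then $\kappa$ takes the values $b$ and $-a$, and
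\[
D([\BP^{a+b-1}/\BG_m])\simeq D(\BP^{a-1}\times\BP^{b-1}\times\fP).
\]
\end{example}

\begin{example}
Let $X=\operatorname{Gr}(d,n)$ with $d$ and $n$ coprime, and let $T$ be the maximal torus of $\operatorname{PGL}_n$. The anticanonical level is the center $(d/n,\dots,d/n)$ of the hypersimplex. No nonempty proper subset of its coordinates has integral sum, so (B) holds and Theorem~\ref{t:product} applies. For $(d,n)=(2,5)$ the quotient $Z$ is the quintic del Pezzo surface.
\end{example}

\begin{example}
Let $X$ be Fano of dimension $r+1$, with a faithful action satisfying (B). Then $Z$ is an orbifold curve with $\deg\omega_Z<0$. By \cite{GL}, it is derived equivalent to an extended Dynkin quiver. So $D(\fX)$ is the tensor product of the derived category of that quiver with $r$ copies of the derived category of the infinite zigzag.
\end{example}

\begin{example}
Take $X=\BP^r$ with its usual torus and $\mu=-\kappa$. Let $Y$ be any smooth projective toric variety of dimension $r$, let the $\ell_j$ generate its rays, and let $\Delta_c$ be a small polytope around $0$ whose normal fan is the fan of $Y$. The Cox construction gives $\fX_c=[Y/T]$. So Theorem~\ref{t:cut} recovers the projective case of the result of \cite{BorO} quoted in the Introduction.
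\end{example}

\begin{example}
Let $\BG_m$ act on the Hirzebruch surface $\mathbb F_4$ so that the tangent and normal weights of the negative section are $(1,-2)$ at one fixed point and $(-1,2)$ at the other. The values of $\kappa$ are $\pm1$ and $\pm3$, so (B) holds. But the negative section runs from $\kappa=-1$ to $\kappa=1$. By Theorem~\ref{t:rank one}, there is no product formula. Thus (A) cannot be dropped from Theorem~\ref{t:product}.
\end{example}

\section{Proof of Theorem~\ref{t:cut}}\label{s:proof}

\subsection{Plan}
We increase $c$ until $\fX_c$ becomes $\fX$. Subsect.~\ref{ss:windows} recalls the effect of exchanging an attractor for a repeller. In Subsect.~\ref{ss:wall} we show that crossing a wall amounts to such exchanges. The cocharacter is adjusted in Subsect.~\ref{ss:adjust}, and the proof is completed in Subsect.~\ref{ss:end}.

\subsection{The window theorem}\label{ss:windows}

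Let a torus $H$ act on a smooth quasi-projective variety $V$. Let $\lambda$ be a cocharacter of $H$ and $\Phi$ a connected component of $V^\lambda$. Let $S^+$ (resp.\ $S^-$) be the set of $z\in V$ such that $\lambda(t)z$ has a limit in $\Phi$ for $t\to0$ (resp.\ $t\to\infty$). Let $\eta^+$ and $-\eta^-$ be the sums of the positive and of the negative weights of $\lambda$ on the tangent space to $V$ at a point of $\Phi$.

For an integer $\eta\geq0$ let $\CW_\eta\subset D([V/H])$ be the full subcategory of complexes whose derived restriction to $\Phi$ has all its $\lambda$-weights in $[0,\eta)$.

\begin{thm}\label{t:window}
If $S^+$ is closed in $V$, then restriction is an equivalence $\CW_{\eta^-}\to D([(V-S^+)/H])$. If $S^-$ is closed in $V$, then restriction is an equivalence $\CW_{\eta^+}\to D([(V-S^-)/H])$.
\end{thm}

This is \cite[Theorem 2.10 and Lemma 2.9]{HL} for a single stratum, applied to $\lambda$ and to $\lambda^{-1}$. See also \cite{BFK}. Since $\CW_\eta$ increases with $\eta$, we get the following.

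\begin{cor}\label{c:window}
Suppose that $S^+$ and $S^-$ are closed. If $\eta^+\le\eta^-$, there is a fully faithful functor
\[
D([(V-S^-)/H])\to D([(V-S^+)/H]).
\]
If $\eta^+=\eta^-$, it is an equivalence. \qed
\end{cor}

\subsection{The geometry of a wall}\label{ss:wall}

\subsubsection{Notation}
Let $c^0\in\BR^m$ lie on exactly one wall, with normal $b\in\BZ^m-\{0\}$. Let $c^-$ and $c^+$ be points near $c^0$ with
\[
\pair{b}{c^-}<\pair{b}{c^0}<\pair{b}{c^+}.
\]
Put $U:=U_{c^0}$. It contains $U_{c^-}$ and $U_{c^+}$ because the polyhedra $Q(z)$ are closed. Define cocharacters of $T$ and of $H$ by
\[
\xi:=\sum_j b_j\ell_j,\qquad \lambda:=(\xi;\,-b_1,\dots,-b_m).
\]
Let $S^+$ (resp.\ $S^-$) be the set of $z\in U$ such that $\lambda(t)z$ has a limit in $U$ for $t\to0$ (resp.\ $t\to\infty$).

\begin{lem}\label{l:wall}
(i) $U_{c^+}=U-S^+$ and $U_{c^-}=U-S^-$. In particular, $S^+$ and $S^-$ are closed in $U$.

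(ii) $S^+\cap S^-=U^\lambda$.

(iii) If $(x,u)\in U^\lambda$, then $\mu_\xi(x)=-\pair{b}{c^0}$.
\end{lem}

\begin{proof}
Let $z=(x,u)\in U$. By \eqref{e:Q}, the points of $Q(z)$ are those of the form $c=-\ell(\chi)+\sum_{j\notin J(u)}s_je_j$ with $\chi\in P(x)$ and $s_j\ge0$. For such a point
\begin{equation}\label{e:b}
\pair{b}{c}=-\pair{\chi}{\xi}+\sum_{j\notin J(u)}b_js_j .
\end{equation}
So $b$ is bounded above on $Q(z)$ if and only if $b_j\le0$ whenever $u_j\ne0$. This is also the condition for $z_0:=\lim_{t\to0}\lambda(t)z$ to exist in $X\times\BA^m$. If it holds, then Lemma~\ref{l:polytope}(iii) shows that $Q(z_0)$ is the face of $Q(z)$ on which $b$ is maximal.

Only one wall passes through $c^0\in Q(z)$. Hence $c^+\notin Q(z)$ if and only if the maximum of $b$ on $Q(z)$ is attained at $c^0$. By the previous paragraph, this means that $z_0$ exists and lies in $U$. This proves (i) for $c^+$, and replacing $b$ by $-b$ gives it for $c^-$.

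If $z\in S^+\cap S^-$, then $b$ is constant on $Q(z)$. By \eqref{e:b} and Lemma~\ref{l:polytope}(ii), the point $z$ is then fixed by $\lambda$. This gives (ii). Part (iii) is \eqref{e:b} for $c=c^0$.
\end{proof}

\subsubsection{Components}
Let $F_1,\dots,F_s$ be the components of $X^\xi$ for which $\Phi_i:=U^\lambda\cap(F_i\times\BA^m)$ is nonempty. Each $\Phi_i$ is open in the product of $F_i$ with a coordinate subspace. So the $\Phi_i$ are the connected components of $U^\lambda$. Let $S_i^\pm\subset S^\pm$ be the set of points whose limit lies in $\Phi_i$.

\begin{lem}\label{l:components}
The sets $S_i^\pm$ are closed in $U$, and the unions $S_i^+\cup S_i^-$ are pairwise disjoint.
\end{lem}

\begin{proof}
By Lemma~\ref{l:wall}(iii), $\mu_\xi(x_\xi)$ has the same value for all $(x,u)\in S^+$. So Proposition~\ref{p:closure} gives
\[
S_i^+=S^+\cap\bigl(\,\overline{X_{F_i}^+}\times\BA^m\bigr),
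\]
which is closed in $U$. The same argument with $-\xi$ applies to $S_i^-$. Disjointness follows from the uniqueness of limits and Lemma~\ref{l:wall}(ii).
\end{proof}

\subsection{Adjusting the cocharacter}\label{ss:adjust}

Let $\kappa_i\in\BZ$ be the sum of the weights of $\xi$ on the tangent space to $X$ at a point of $F_i$. Thus $\kappa_i=\pair{\kappa(y)}{\xi}$ for any $y\in F_i\cap X^T$.

\begin{prop}\label{p:crossing}
Suppose that $b_j>0$ for some $j$.

(i) There is a fully faithful functor $D(\fX_{c^-})\to D(\fX_{c^+})$.

(ii) It can be chosen to be an equivalence if $b_j<0$ for some $j$, or if $\kappa_i>0$ for all $i$.
\end{prop}

\begin{proof}
We treat the components one at a time. Put
\[
W_i:=U-\bigcup_{l\le i}S_l^+-\bigcup_{l>i}S_l^-,\qquad
V_i:=U-\bigcup_{l<i}S_l^+-\bigcup_{l>i}S_l^- .
\]
By Lemmas~\ref{l:wall} and \ref{l:components}, these are $H$-stable open sets, $W_0=U_{c^-}$, and $W_s=U_{c^+}$. Moreover, $S_i^+$ and $S_i^-$ are closed subsets of $V_i$, and
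\[
V_i-S_i^-=W_{i-1},\qquad V_i-S_i^+=W_i .
\]

Fix $i$, and consider any cocharacter of $H$ of the form
\[
\lambda'=(d\xi;\,-b'_1,\dots,-b'_m),\qquad d>0,\quad \sgn b'_j=\sgn b_j\ \text{ for all }j .
\]
On each factor of $X\times\BA^1\times\dots\times\BA^1$ it has the same fixed points and the same limits as $\lambda$. So $\Phi_i$ is a component of $V_i^{\lambda'}$, with attractor $S_i^+$ and repeller $S_i^-$. For $\lambda'$ we have
\[
\eta^+-\eta^-=d\kappa_i-\sum_jb'_j .
\]
Since some $b_j$ is positive, we can make this number $\le0$. If the $b_j$ have both signs, then $\sum_j b'_j$ can be any integer, so we can make it $0$. If all $b_j\ge0$ and $\kappa_i>0$, we make it $0$ by taking $b'_j=\kappa_i$ whenever $b_j>0$ and letting $d$ be the number of such $j$.

Corollary~\ref{c:window} for $\lambda'$ now gives a fully faithful functor $D([W_{i-1}/H])\to D([W_i/H])$, which is an equivalence in the situation of (ii). It remains to compose these functors.
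\end{proof}

\subsection{End of the proof}\label{ss:end}

Since $c$ is generic, we may increase its coordinates slightly so that it lies on no wall. This does not change $\fX_c$ and only enlarges $\Delta_c$.

Choose $c'$ on no wall, with $c'_j>c_j$ for all $j$, so large that $\fX_{c'}=\fX$ (see Subsect.~\ref{sss:large}). For a general such $c'$, the segment from $c$ to $c'$ meets the walls one at a time. At each crossing point $c^0$ choose the sign of the normal $b$ so that $\pair{b}{c'-c}>0$. Then some $b_j$ is positive. Applying Proposition~\ref{p:crossing}(i) at every crossing proves Theorem~\ref{t:cut}(i).

Now assume the hypothesis of Theorem~\ref{t:cut}(ii). By Proposition~\ref{p:crossing}(ii), we only need to show that $\kappa_i>0$ at a crossing where all $b_j\ge0$. Choose $y\in F_i\cap X^T$, and choose $a\ge0$ such that $\chi:=\mu(y)+a\kappa(y)$ lies in $\Delta_c$. Then
\[
\pair{\chi}{\xi}=\sum_jb_j\pair{\chi}{\ell_j}\ \ge\ -\pair{b}{c}\ >\ -\pair{b}{c^0}=\pair{\mu(y)}{\xi},
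\]
where the last equality is Lemma~\ref{l:wall}(iii). So $a\kappa_i>0$, and therefore $\kappa_i>0$. \qed

\section{The Serre functor and the converse statements}\label{s:Serre}

\subsection{Escaping objects}

Let $\CD$ be a DG category that is \emph{proper}, i.e., whose Hom complexes have finite-dimensional total cohomology. Suppose that $\CD$ has a Serre functor $S$ in the sense of \cite{BK}. The category $D(\fX)$ is of this kind, with $S(E)=E\otimes\omega_X[\dim X]$, by Serre duality on $X$ and exactness of $T$-invariants.

\begin{defn}
An object $E\in\CD$ is \emph{escaping} if for each $G\in\CD$ we have $\Hom(G,S^{-j}E)=0$ for all sufficiently large $j$. The full subcategory of escaping objects is denoted by $\CN(\CD)$.
\end{defn}

Equivalences commute with Serre functors, so they preserve escaping objects.

\subsection{Escaping objects in a product}

Let $\CZ$ be a DG category with a generator, and put $\CD:=\CZ\otimes D(\fP^r)$. Restriction to the open point of $\fP^r$ defines a functor $\rho:\CD\to\CZ$.

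\begin{prop}\label{p:escaping}
Suppose that $\CD$ is proper and has a Serre functor $S$.

(i) $\CZ$ is proper and has a Serre functor $S_\CZ$, and $\rho\circ S\cong S_\CZ\circ\rho\,[r]$.

(ii) For any $G,E\in\CD$, the map
\[
\rho:\Hom(G,S^{-j}E)\to\Hom(\rho G,\rho S^{-j}E)
\]
is a quasi-isomorphism for all sufficiently large $j$.

(iii) An object $E$ is escaping if and only if $\rho E=0$.
\end{prop}

\begin{proof}
(i) The functor $D(\operatorname{Spec}k)\to D(\fP^r)$ taking $k$ to $\CO$ is fully faithful and has both adjoints. So the same holds for the induced functor $\CZ\to\CD$. Thus $\CZ$ is an admissible subcategory of $\CD$. It is therefore proper and has a Serre functor, see \cite{BK}. A Serre functor is given by the linear dual of the diagonal bimodule, so $S$ is the tensor product of $S_\CZ$ and the Serre functor of $D(\fP^r)$. The latter restricts to the shift $[r]$ on the open point.

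(ii) In each of the variables $G$ and $E$, the assertion is stable under shifts, cones, and direct summands. The category $D(\fP^r)$ is generated by line bundles. So we may assume that $G$ and $E$ are exterior products of objects of $\CZ$ with line bundles. The K\"unneth formula then reduces us to two line bundles on $\fP$.

Every line bundle on $\fP$ has the form $\CO(p[0]+q[\infty])$, and $\omega_{\BP^1}^{-1}=\CO([0]+[\infty])$. For $p,q\ge0$ the cohomology of $\CO(p[0]+q[\infty])$ on $\fP$ is spanned by the section $1$. So it restricts isomorphically to the open point.

(iii) By (i), $\rho S^{-j}E$ vanishes if and only if $\rho E$ does. If $\rho E=0$, then $E$ is escaping by (ii). If $\rho E\ne0$, apply (ii) to $G=G_1\boxtimes\CO$, where $G_1$ is a generator of $\CZ$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:classification}}\label{ss:proof classification}

Put $\CD:=D([X/T])$. By Theorem~\ref{t:product}, $\CD\simeq D(Z\times\fP^r)$; in particular, $Z$ is nonempty. By Proposition~\ref{p:escaping} and Subsect.~\ref{sss:categories},
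\[
\CD/\CN(\CD)\simeq D(Z),
\]
and the Serre functor of $\CD$ induces on this quotient its own Serre functor shifted by $r$.

The same holds for $(X',T')$. So an equivalence $D([X/T])\simeq D([X'/T'])$ induces an equivalence $D(Z)\simeq D(Z')$, and the shifts $[r]$ and $[r']$ of $D(Z)$ are isomorphic. Hence $r=r'$. \qed

\subsection{Proof of Theorem~\ref{t:semistable}(ii)}\label{ss:proof semistable}

By Subsect.~\ref{sss:categories}(b), it suffices to prove the following.

\begin{lem}
If $X$ is Fano, then $E\in D(\fX)$ is escaping if and only if $E|_{X^{\sst}}=0$.
\end{lem}

\begin{proof}
Put $L:=\omega_X^{-1}$ and $R:=\bigoplus_{j\ge0}H^0(X,L^j)$. Let $G\in D(\fX)$. By Serre vanishing, for large $j$ the cohomology groups of $\Hom(G,S^{-j}E)$ are, up to a shift, the spaces $H^0(X,\mathcal F\otimes L^j)^T$, where $\mathcal F$ runs through the cohomology sheaves of $G^\vee\otimes E$.

Suppose that $E|_{X^{\sst}}=0$. For each such $\mathcal F$, the module $\bigoplus_{j\ge0}H^0(X,\mathcal F\otimes L^j)^T$ is finitely generated over $R^T$. Invariant sections of positive degree vanish on $X-X^{\sst}$, so this module is killed by a power of $R^T_{>0}$. Hence it is finite-dimensional, and $E$ is escaping.

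Suppose that some cohomology sheaf $\mathcal F$ of $E$ is nonzero on $X^{\sst}$. Then it is nonzero on the affine open set $\{s\ne0\}$ for some $s\in R^T_d$ with $d>0$. Choose a nonzero semi-invariant section $v$ of $\mathcal F$ on this set. For all large $e$, the section $s^ev$ extends to a nonzero section of $\mathcal F\otimes L^{de}$ on $X$ of the same weight. Taking for $G$ the twist of $\CO_X$ by this weight, we see that $E$ is not escaping.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t:rank one}}\label{ss:proof rank one}

Assume (b). Identify $D(\fX)$ with $\CZ\otimes D(\fP)$, so that Proposition~\ref{p:escaping} applies.

\medskip
\noindent{\bf Step 1.} Suppose that $\kappa(y)=0$ at a fixed point $y$. Let $E$ be the skyscraper sheaf at $y$. Then $SE$ is a shift of $E$. So Proposition~\ref{p:escaping}(ii) shows that $\Hom(G,E)=0$ whenever $\rho G=0$.

For $G_1\in\CZ$ let $K\in D(\fP)$ be the image of $E$ under the functor $\Hom(G_1,\,\cdot\,)\otimes\mathrm{id}$. Then $\Hom(G_2,K)=\Hom(G_1\boxtimes G_2,E)$ for all $G_2\in D(\fP)$. This vanishes if $G_2$ is supported on $\{0,\infty\}$. So the support of $K$ is a closed $\BG_m$-stable subset of $\BP^1$ missing $0$ and $\infty$, and $K=0$. Since $G_1$ was arbitrary, $E=0$, which is absurd.

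Thus $\kappa$ vanishes nowhere. It follows that each equivariant sheaf $E$ of finite length is escaping, because for large $j$ the weight $0$ does not occur in the cohomology of $G^\vee\otimes E\otimes\omega_X^{-j}$.

\medskip
\noindent{\bf Step 2.} Suppose that $\kappa(x_0)<0<\kappa(x_\infty)$ for some $x\in X$. Let $f:\BP^1\to X$ extend the orbit map $t\mapsto t\cdot x$, and put $E:=f_*\CO_{\BP^1}$. For $j>0$ there is an equivariant isomorphism
\[
f^*\omega_X^{-j}\cong\CO(-Y_j),\qquad Y_j:=j\,|\kappa(x_0)|\cdot[0]+j\,\kappa(x_\infty)\cdot[\infty].
\]
So we have an exact sequence
\[
0\to E\otimes\omega_X^{-j}\to E\to f_*\CO_{Y_j}\to0 .
\]
Consider the invariant section of $\CO_{Y_j}$ that equals $1$ near $0$ and vanishes near $\infty$. It does not extend to $\BP^1$. Hence the composition
\[
\CO_X\to f_*\CO_{Y_j}\to E\otimes\omega_X^{-j}[1]
\]
is nonzero for every $j>0$. Its middle term is escaping by Step 1, so $\rho$ takes this composition to zero by Proposition~\ref{p:escaping}(iii). For large $j$ this contradicts Proposition~\ref{p:escaping}(ii). Thus (a) holds. \qed

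\end{document}
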